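\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}

\numberwithin{equation}{section}

\title[Stable rationality of real intersections of quadrics]{Stable
rationality of even-dimensional intersections of two real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

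\begin{abstract}
In each even dimension, smooth complete intersections of two real quadrics
form exactly three stable birational classes. In particular, such a variety
is stably rational if and only if its real locus is nonempty and connected.
This criterion fails over non-archimedean real closed fields, already in
dimension six.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X\subset \bP^{d+2}$ be a smooth complete intersection of two quadrics
over $\bR$, of dimension $d\ge 2$. It is rational over $\bC$. If it is
rational over $\bR$, or merely stably rational, then $X(\bR)$ is nonempty and
connected. This topological condition implies rationality for $d=2$, by work
of Comessatti \cite{Com}, but not for $d=3$ \cite{HT,BW}. Hassett, Koll\'ar,
and Tschinkel \cite{HKT} proved that it implies rationality for $d=4$. In
even dimensions $d\ge 6$, their constructions leave open the isotopy classes
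with Krasnov invariant
$$(1,a+1,b+1), \qquad a+b=d,$$
where $a$ and $b$ are positive, even, and distinct. The first of these is the
class $(1,3,5)$ of sixfolds.

Since then, Ji and Suzuki \cite{JS} have obtained a similar criterion for the
varieties of second maximal linear subspaces of an even-dimensional $X$. In
the other direction, Colliot-Th\'el\`ene, Pirutka, and Scavia \cite{CTPS}
found examples of dimensions $3$ and $7$, over the field of real Puiseux
series, that have connected real locus and are not stably rational.

In this paper we determine the stable birational type of $X$ in every even
dimension. The real locus has at most two components, and their number turns
out to be the only invariant.

\begin{theo}
\label{theo:main}
Two smooth complete intersections of two quadrics $X,X'\subset \bP^{2n+2}$
over $\bR$, $n\ge 1$, are stably birational if and only if $X(\bR)$ and
$X'(\bR)$ have the same number of connected components.

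In particular, $X$ is stably rational if and only if $X(\bR)$ is nonempty and
connected. In this case $X\times \bP^{6n-3}$ is rational.
\end{theo}

The word `stably' cannot be dropped from the first assertion, since surfaces
with two real components have birational moduli \cite[\S 4]{Kol}. It can be
dropped from the second in many of the classes left open in \cite{HKT}. Write
$v_2$ for the $2$-adic valuation. Over a real closed field, connectedness is
understood in the semialgebraic sense.

\begin{theo}
\label{theo:rat}
Let $X\subset \bP^{2n+2}$ be a smooth complete intersection of two quadrics
over a real closed field $R$, with $X(R)$ nonempty and connected. Then $X$ is
rational, except possibly when its Krasnov invariant is $(1,a+1,b+1)$ with
$v_2(a)\neq v_2(b)$.
\end{theo}

The cases treated in \cite{HKT} are those where $a$ and $b$ are odd or equal.
We do not know whether the exceptional varieties are rational over $\bR$. Our
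last result shows that no construction of bounded degree can settle this for
the whole class $(1,3,5)$; see Corollary~\ref{coro:unbounded}.

\begin{theo}
\label{theo:nonarch}
Let $R$ be a non-archimedean real closed field, and let $d=a+b$, where $b$ is
a power of two and $0<a<b$. There is a smooth complete intersection of two
quadrics $X\subset \bP^{d+2}$ over $R$, with Krasnov invariant $(1,a+1,b+1)$,
such that $X(R)$ is nonempty and connected and $X$ is not stably rational.
\end{theo}

\begin{coro}
\label{coro:fields}
Let $R$ be real closed and $d\ge 2$ even. Having nonempty connected real
locus characterizes stable rationality of smooth $d$-dimensional intersections
of two quadrics over $R$ if and only if $R$ is archimedean or $d$ is a power
of two.
\end{coro}

The proof of Theorem~\ref{theo:main} rests on base changes of degree three.
We realize $X$ birationally as a bundle of Hermitian quadrics over the line,
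and show that the substitution $t\mapsto t^3$ preserves the stable birational
type of such bundles. Together with translations, this lets us move the
singular fibers freely. For one special position of the fibers, the
substitution $t\mapsto t^3-3t$ relates $X$ to a rational variety.

The model for this argument is the stably rational surface $y^2+3z^2=t^3-2$
of \cite{BCSS}. Such surfaces are usually studied through universal torsors;
see \cite{TZ} for recent progress. We use instead the third-point construction
for symmetric squares, as in \cite{GS}, and Springer's theorem.
Sums-of-squares identities were used in \cite{CTP} to prove the weaker
property of universal $\CH_0$-triviality for some real quadric surface
bundles.

\

The paper is organized as follows. Section~\ref{sect:back} collects facts on
quadratic forms and describes the isotopy classes. In
Section~\ref{sect:rat} we find normal forms and prove
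Theorem~\ref{theo:rat}. The two cubic base changes are the subject of
Section~\ref{sect:cubic}, and in Section~\ref{sect:application} we deduce
Theorem~\ref{theo:main}. Section~\ref{sect:extensions} treats other real
closed fields and lists the questions that remain.

\section{Background}
\label{sect:back}

All fields have characteristic zero, and $R$ denotes a real closed field. The
symbol $\sim$ stands for birational equivalence. The {\em total space} of a
geometrically integral variety over $k(t)$ is any $k$-variety with the same
function field. We write $m\la f\rg$ for the diagonal form
$\la f,\ldots,f\rg$ of dimension $m$.

\subsection{Quadratic forms}
\label{subsect:forms}
We use the following standard results on nondegenerate forms over a field $K$.
\begin{itemize}
\item Springer's theorem \cite[VII.2]{Lam}: a form that becomes isotropic over
an extension of odd degree is isotropic.
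\item Pfister's theorem \cite[X.1]{Lam}: the nonzero values of a Pfister form,
such as $2^k\la 1\rg$, are similarity factors and form a group. An isotropic
Pfister form is hyperbolic.
\item The subform theorem \cite[X.4]{Lam}: if an anisotropic form becomes
hyperbolic over the function field of the quadric $q=0$, then it contains a
form similar to $q$.
\item Knebusch's norm principle \cite[VII.5]{Lam}: if $E/K$ has degree $e$,
the norm of a nonzero value of $q_E$ is a product of $e$ values of $q$.
\end{itemize}

The {\em index} of a form $q$ over $R(t)$ is the function $j_q$ whose value at
a point of $R$ is the number of negative entries in a diagonalization. It is
defined away from a finite set, and we ignore finite sets when comparing
indices. Witt's theorem (\cite{Witt}; see \cite{Sch} for arbitrary $R$) says
that a form of dimension at least three over $R(t)$ is isotropic if it is
indefinite at almost all points of $R$. Note also that a nonnegative element
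of $R(t)$ is a sum of two squares.

\begin{lemm}
\label{lemm:forms}
\begin{enumerate}
\item Forms over $R(t)$ with the same dimension, determinant, and index are
isometric.
\item Forms over $R(t)$ with the same odd dimension and the same index are
similar.
\item Let $\rho$ have dimension $2m+1$, and let $\tau$ be any form of
dimension $m$ with $j_\tau=\lfloor j_\rho/2\rfloor$. Then
$$\rho\simeq (\la 1,1\rg\otimes \tau)\perp \la \det \rho\rg.$$
Such a $\tau$ exists, and $\tau\perp\la \det\rho\rg$ has index
$\lceil j_\rho/2\rceil$.
\end{enumerate}
\end{lemm}
\begin{proof}
In (1), the difference of the two forms has signature zero. By Witt's theorem
its anisotropic part has dimension at most two. That part has even dimension
and trivial signed discriminant, so it vanishes. For (2), scale one form by
the product of the determinants, which is nonnegative, and apply (1).

The isometry in (3) follows from (1), because $\det\rho$ has sign
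$(-1)^{j_\rho}$. To construct $\tau$, take for its $l$th entry a polynomial
that is negative exactly where $j_\rho\ge 2l$.
\end{proof}

\subsection{Pencils and isotopy classes}
\label{subsect:pencils}
Let $X=\{F_0=F_1=0\}\subset \bP^{d+2}$ be a smooth complete intersection of
two quadrics over a field $k$, with $d\ge 2$. We regard $\cQ=F_0-tF_1$ as a
form over $k(t)$. The pencil has $d+3$ distinct singular members, each of
corank one.
\begin{itemize}
\item By the Amer--Brumer theorem \cite{Leep}, $X(k)\ne\emptyset$ if and only
if $\cQ$ is isotropic over $k(t)$.
\item If $X(k)\neq\emptyset$, write $\cQ\simeq \la 1,-1\rg\perp q$, with
$\dim q=d+1$. Then $X$ is birational to a smooth projective quadric bundle
over $\bP^1$ with generic fiber $q=0$ and the same degeneracy locus as the
pencil; see \cite[Th.~3.2]{CTSSD} and \cite[\S\S 2.2, 3.1]{JS}.
\end{itemize}

Now let $k=R$. If $X(R)=\emptyset$ then some member of the pencil is definite,
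by the theorems of Amer--Brumer and Witt.

Suppose that $X(R)\ne\emptyset$. If $q$ is indefinite almost everywhere then
it is isotropic, and $X$ is rational. Otherwise, we choose the basis $F_0,F_1$
so that $F_1$ is nondegenerate with exactly one negative square. Then $j_q=0$
for $t\ll 0$ and $j_q=d+1$ for $t\gg 0$. The index jumps by $\pm1$ at each
real singular member, and there are at most $d+3$ of these. This leaves two
possibilities.

\medskip
\noindent
{\bf Monotone type:} The successive values of $j_q$ are $0,1,\ldots,d+1$.

\medskip
\noindent
{\bf Type $(a,b)$:} The successive values of $j_q$ are
\begin{equation}
\label{eq:zigzag}
0,1,\ldots,a,\ a+1,\ a,\ a+1,\ldots,d+1,
\end{equation}
where $0\le a\le d$ and $b=d-a$. Reversing the orientation of the line
exchanges $a$ and $b$.

\medskip
In the notation of \cite{Kra} and \cite[\S 4]{HKT}, the Krasnov invariants of
these types are $(d+1)$ and $(1,a+1,b+1)$.

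The number of components of the real locus is a stable birational invariant of
smooth projective varieties. The real fibers of our quadric bundle are empty
or connected, so we can count components on the base. Thus $X(R)$ has two
components for type $(a,b)$ with $ab=0$, and one component in all the other
cases where it is nonempty.

\section{Normal forms and rationality}
\label{sect:rat}

\subsection{Multiples of Pfister forms}
The next lemma is a version of the transposition arguments of Ahmad--Ohm,
Roussey, and Totaro; see \cite{AO,Tot}. We include a proof.

\begin{lemm}
\label{lemm:transp}
Let $\pi$ be a Pfister form of dimension at least two over a field $K$.
Suppose that $\tau\perp\la c\rg\simeq\tau'\perp\la c'\rg$, with
$\dim\tau\ge 1$. Then the quadrics defined by
$$(\pi\otimes\tau)\perp\la c\rg \quad\text{and}\quad
(\pi\otimes\tau')\perp\la c'\rg$$
are birational over $K$.
\end{lemm}
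\begin{proof}
By Witt's chain equivalence theorem \cite[I.5]{Lam}, we may assume that
$\tau=\tau_0\perp\la f\rg$ and $\tau'=\tau_0\perp\la f'\rg$, with
$\la f,c\rg\simeq\la f',c'\rg$.

Write the space of $\pi$ as $E=K\perp E_0$, with $\pi(1)=1$, and embed it in
the Clifford algebra in which $v^2=-\pi(v)$ for $v\in E_0$. For $x\in E$ the
subspace $K+Kx$ is a commutative subalgebra, on which $\pi$ is multiplicative.
The isometry of binary forms gives an invertible matrix with entries
$\alpha,\beta,\gamma,\delta\in K$ such that
$$f\pi(x)+c=f'\pi(\alpha x+\beta)+c'\pi(\gamma x+\delta).$$
The map $x\mapsto x'=(\alpha x+\beta)(\gamma x+\delta)^{-1}$ is an open
immersion into $E$ on the locus $\pi(\gamma x+\delta)\neq 0$, and
$$f\pi(x)+c=\pi(\gamma x+\delta)\,\bigl(f'\pi(x')+c'\bigr).$$

If $\tau_0\neq 0$, consider the affine quadric
$(\pi\otimes\tau_0)(y)+f\pi(x)+c=0$ and its primed analogue. Their generic
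fibers over $E$ are isomorphic, since $\pi(\gamma x+\delta)$ is a similarity
factor of $\pi$ over $K(E)$.

If $\tau_0=0$, it suffices to check that $\pi(\gamma x+\delta)$ does not
vanish identically on $f\pi(x)+c=0$. There it equals
$\delta^2-\gamma^2c/f+2\gamma\delta x_0$, where $x_0$ is the component of $x$
in $K$. This is nonzero because $(\gamma,\delta)\neq(0,0)$.
\end{proof}

\begin{prop}
\label{prop:normal}
Let $q$ be a form over $R(t)$ of dimension $2^km+1$, with $k,m\ge 1$. Let
$\la f_0,\ldots,f_m\rg$ be any form with index $\lceil j_q/2^k\rceil$. Then
the quadric $q=0$ is birational over $R(t)$ to
$$f_0+f_1|x_1|^2+\cdots+f_m|x_m|^2=0,\qquad x_l\in\bA^{2^k},$$
where $|x|^2$ is the sum of the squares of the coordinates of $x$.
\end{prop}
\begin{proof}
For a form $\rho\simeq\tau\perp\la c\rg$ of dimension at least two, let
$Q_l(\rho)$ be the birational class of the quadric defined by
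$(2^l\la1\rg\otimes\tau)\perp\la c\rg$. By Lemma~\ref{lemm:transp}, it does
not depend on the splitting of $\rho$. If $\dim\rho$ is odd,
Lemma~\ref{lemm:forms}(3) gives $Q_l(\rho)=Q_{l+1}(\rho')$, where $\rho'$ has
dimension $(\dim\rho+1)/2$ and index $\lceil j_\rho/2\rceil$. After $k$ steps
we find $Q_0(q)=Q_k(\rho)$, with $\rho$ of dimension $m+1$ and index
$\lceil j_q/2^k\rceil$.

Multiplying an entry of $\tau$ by a nonnegative function does not change
$2^k\la1\rg\otimes\tau$, since such a function is a sum of two squares. We may
therefore assume that $\det\rho=f_0\cdots f_m$. Then
$\rho\simeq\la f_0,\ldots,f_m\rg$ by Lemma~\ref{lemm:forms}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{theo:rat}}
By Section~\ref{subsect:pencils}, we may assume that $X$ has monotone type, or
has type $(a,b)$ with $a,b>0$ and $v_2(a)=v_2(b)$. In the first case put
$k=1$. In the second put $k=v_2(a)+1$. Then $2^k$ divides $d$ but not $a$, so
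$$\lceil a/2^k\rceil=\lceil (a+1)/2^k\rceil.$$

In both cases, write $d=2^km$. The function $\lceil j_q/2^k\rceil$ increases
from $0$ to $m+1$ by unit steps, at points $w_0<\cdots<w_m$ say. By
Proposition~\ref{prop:normal}, $X$ is birational to
$$(w_0-t)+\sum_{l=1}^m (w_l-t)|x_l|^2=0.$$
This equation is linear in $t$, so $X$ is rational. \qed

\subsection{The remaining types}
\label{subsect:remaining}
Let $d=2n$, and let $X$ have type $(2e,2n-2e)$ with $0\le e\le n$. By
\eqref{eq:zigzag}, the successive values of $\lceil j_q/2\rceil$ are
$$0,1,\ldots,e,\ e+1,\ e,\ e+1,\ldots,n+1.$$
Let $w=(w_1<\cdots<w_{n+3})$ be the points where this function jumps.
Proposition~\ref{prop:normal} with $k=1$ shows that $X$ is birational to
\begin{equation}
\label{eq:Yew}
Y_{e,w}:\qquad \sum_{l\le e \text{ or } l\ge e+4}(w_l-t)\,x_l\bar{x}_l
=\prod_{l=e+1}^{e+3}(t-w_l).
\end{equation}
Here each of the $n$ variables $x_l$ is complex, that is, a pair of real
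variables.

\section{Cubic base change}
\label{sect:cubic}

\subsection{Setup}
Let $F\supset\bR$ be a field in which $-1$ is not a square, and let $F'=F(i)$.
Conjugation acts on $F'[t]$ through the coefficients, and we put
$N(\alpha)=\alpha\bar\alpha$. Finite-dimensional $F'$-vector spaces are
regarded as affine spaces over $F$.

Let $V=F'[t]^m$ with $m\ge1$, and let $V_k\subset V$ consist of the vectors of
degree at most $k$. Thus $V_k\simeq\bA^{2m(k+1)}$. Fix polynomials
$f_1,\ldots,f_m\in F[t]$ of degree one and $c\in F[t]$ of degree three. Put
$$h(x)=f_1N(x_1)+\cdots+f_mN(x_m),\qquad x\in V.$$
This is a quadratic form in $2m$ variables over $F[t]$. We write
$\la\ ,\ \rg$ for the symmetric bilinear form of $h$, normalized by
$\la x,x\rg=h(x)$, and likewise for the other quadratic forms below.

Let $Q$ be the affine quadric $h=c$ over $F(t)$, and $Y$ its total space.
Given a monic cubic $\phi\in\bR[t]$, put $s=\phi(t)$. Let $Y^\phi$ be the
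total space of the Weil restriction of $Q$ from $F(t)$ to $F(s)$.

We fix models as follows. Let $U$ be the open subset of the $s$-line over
which $\phi$ is \'etale and $cf_1\cdots f_m$ has no zeros. Then
\begin{align*}
Y&=\{(u,x)\in\phi^{-1}(U)\times V_0:\ h(x)\equiv c \bmod (t-u)\},\\
Y^\phi&=\{(s,x)\in U\times V_2:\ h(x)\equiv c \bmod (\phi-s)\}.
\end{align*}
Both are smooth and geometrically irreducible, of dimensions $2m$ and $6m-2$.
Finally, put
$$r=\frac{\phi(t)-\phi(u)}{t-u}.$$

\subsection{Two spaces of similitudes}
We consider two situations. In each, we specify an $F'$-vector space $M$ of
$F[t]$-linear endomorphisms of $V$, a quadratic form $N$ on $M$ with values in
$F[t]$, a hyperplane $M'\subset M$, and elements $p=p(u)\in M$ and
$\mu^\circ\in M'$.

\

\noindent
{\bf Construction I:} Here $\phi=t^3$, and $m$ and the $f_l$ are arbitrary.
Let $M\subset F'[t]$ be the space of polynomials of degree at most one, acting
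by scalar multiplication. Let $M'$ be the constants, and
$$p=t-\omega u,\qquad \mu^\circ=1,\qquad\text{where }\omega=e^{2\pi i/3}.$$
We have
$$N(p)=t^2+tu+u^2,\qquad \la p,\mu^\circ\rg=t+\tfrac{u}{2},\qquad
\la ip,\mu^\circ\rg=\tfrac{\sqrt3}{2}u.$$

\

\noindent
{\bf Construction II:} Here $\phi=t^3-3t$, $m=2$, $f_1=-2-t$, and $f_2=2-t$.
Define
$$J(x_1,x_2)=(-f_2\bar x_2,\ f_1\bar x_1).$$
Then $J\alpha=\bar\alpha J$ for $\alpha\in F'[t]$, and $J^2=4-t^2$. Let $M$
consist of the operators $\mu=\mu_1+\mu_2J$ with $\mu_1\in F'[t]$ of degree at
most one and $\mu_2\in F'$. Put
$$N(\mu)=N(\mu_1)+(t^2-4)N(\mu_2)=(\bar\mu_1-\mu_2J)\,\mu.$$
Let $M'$ be the hyperplane where $\mu_1$ is constant, and
$$p=\left(u+\tfrac t2\right)+\tfrac{\sqrt3}{2}J,\qquad \mu^\circ=1+iJ.$$
We have
$$N(p)=t^2+tu+u^2-3,\qquad \la p,\mu^\circ\rg=u+\tfrac t2,\qquad
\la ip,\mu^\circ\rg=\tfrac{\sqrt3}{2}(t^2-4).$$

\

In both constructions, these formulas give the following properties, which
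persist after extending $F$.
\begin{enumerate}
\item[(M1)] For $\mu\in M$ we have $\mu V_k\subset V_{k+1}$,
$\deg N(\mu)\le2$, and $h(\mu x)=N(\mu)h(x)$.
\item[(M2)] If $g\in F[t]$ is prime to $N(\mu)$, then $\mu$ acts invertibly on
$V/gV$.
\item[(M3)] For every $u$ we have $M=F'p\oplus M'$, and $N(\xi p)=N(\xi)\,r$
for $\xi\in F'$.
\item[(M4)] For $u\ne0,\pm1$, the polynomials $r$, $\la p,\mu^\circ\rg$, and
$\la ip,\mu^\circ\rg$ are linearly independent.
\end{enumerate}
Let $\beta=\dim_FM$. It equals $4$ in Construction I and $6$ in
Construction II.

\subsection{Comparison with the Weil restriction}

\begin{prop}
\label{prop:link}
In both constructions, we have
$$Y\times\bA^{4m-2+\beta}\ \sim\ Y^\phi\times\bA^{\beta}$$
over $F$.
\end{prop}
\begin{proof}
We construct a variety $W$ containing an open subset of each side, and then
show that these two open subsets meet.

\medskip
\noindent
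{\em Step 1: the variety $W$.} Let
$$T=\{(u,x)\in\phi^{-1}(U)\times V_1:\ h(x)\equiv c\bmod (t-u)\}.$$
Writing $x=x^{(0)}+(t-u)x^{(1)}$ shows that $T\simeq Y\times V_0$. On $T$ we
have the polynomial
$$g=\frac{h(x)-c}{t-u},$$
of degree at most two. For $\mu\in M$ and $y\in V_0$, put
\begin{equation}
\label{eq:C}
z=\mu x+gy,\qquad C=(t-u)N(\mu)+2\la\mu x,y\rg+g\,h(y).
\end{equation}
Then $z\in V_2$ and $\deg C\le3$. By (M1),
\begin{equation}
\label{eq:key}
h(z)-cN(\mu)=gC.
\end{equation}
Let $\Lambda$ be the span of $1$ and $\phi$. It has codimension two in the
space of polynomials of degree at most three. Define
$$W=\{(u,x,\mu,y)\in T\times M\times V_0:\ C\in\Lambda\}.$$

\medskip
\noindent
{\em Step 2: the first open subset.} Using (M3), write $\mu=\xi p+\mu'$ with
$\xi\in F'$ and $\mu'\in M'$. The part of $C$ that is quadratic in $\xi$ is
$N(\xi)(\phi(t)-\phi(u))$, which lies in $\Lambda$. So the condition
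$C\in\Lambda$ is a system of two affine-linear equations in the two
coordinates of $\xi$. Its linear part is
$$\xi\longmapsto 2(t-u)\la\xi p,\mu'\rg+2\la\xi px,y\rg \mod\Lambda.$$
Let $\Delta(u,x,\mu',y)$ be the determinant of this system, and let
$W'\subset W$ be the locus $\Delta\neq0$. Then $W'$ is isomorphic to an open
subset of
$$T\times M'\times V_0\simeq Y\times\bA^{4m-2+\beta}.$$
The elements of $\Lambda$ divisible by $t-u$ are the multiples of $(t-u)r$.
Hence (M4) gives
\begin{equation}
\label{eq:Delta}
\Delta(u,x,\mu^\circ,0)\neq0\quad\text{for } u\neq0,\pm1.
\end{equation}

\medskip
\noindent
{\em Step 3: the second open subset.} Let $W''\subset W$ be the open subset
where
\begin{itemize}
\item $g$ has degree two;
\item $C=\kappa(\phi-s)$, with $\kappa\neq0$ and $s\in U$;
\item $N(\mu)$ is prime to $g$ and to $C$.
\end{itemize}
On $W''$, property (M2) gives a unique $x'\in V_2$ with
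$\mu x'\equiv z\bmod(\phi-s)$. By \eqref{eq:key} we have
$h(x')\equiv c\bmod(\phi-s)$. We obtain a morphism
$$\Psi:W''\ra Y^\phi\times M,\qquad (u,x,\mu,y)\mapsto(s,x',\mu).$$

We claim that $\Psi$ is an open immersion. Given $(s,x',\mu)$, let $z\in V_2$
be the remainder of $\mu x'$ modulo $\phi-s$. Then
$$h(z)-cN(\mu)=(\phi-s)g_1,\qquad \deg g_1\le2.$$
Restrict to the open set where $\deg g_1=2$ and $N(\mu)$ is prime to
$(\phi-s)g_1$. There is then a unique $x\in V_1$ with
$\mu x\equiv z\bmod g_1$, and $g_1$ divides $h(x)-c$. Restrict further to the
open set where the quotient has degree one and its root $u$ lies in
$\phi^{-1}(U)$. Then $(u,x)\in T$, and $g$ is a nonzero scalar multiple of
$g_1$. Put $y=(z-\mu x)/g\in V_0$. By \eqref{eq:key}, $C$ is a nonzero multiple
of $\phi-s$. Thus $(u,x,\mu,y)\in W''$, and we have constructed the inverse of
$\Psi$.

\medskip
\noindent
{\em Step 4: the two open subsets meet.} We find a point of $W'\cap W''$ over
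an algebraic closure $\bar F$. Choose $u\in\bR$ with $u\ne0,\pm1$ and
$\phi(u)\in U$. Then $r$ has two distinct roots $\theta_1,\theta_2$, different
from $u$, at which $h$ is nondegenerate.

Choose $x=x^{(0)}+(t-u)x^{(1)}$ over $\bar F$, with $(u,x)\in T$ and $x^{(1)}$
general. As $x^{(1)}$ varies, $x(\theta_k)$ takes all values. So we may assume
that
$$\deg g=2,\qquad h(x)(\theta_k)\neq0,\qquad g(\theta_k)\neq0
\qquad(k=1,2).$$

By \eqref{eq:Delta}, there is a unique $\mu_0=\xi p+\mu^\circ$ such that
$(u,x,\mu_0,0)\in W'$. The equations for $\xi$ have real coefficients, so
$\mu_0$ is a nonzero real point of $M$. Hence $N(\mu_0)$ is positive for large
real $t$. Since $(t-u)N(\mu_0)\in\Lambda$, we get
$$N(\mu_0)=\kappa r,\qquad C=\kappa(\phi-\phi(u)),\qquad\kappa\neq0.$$
This point satisfies all the conditions defining $W''$, except that $N(\mu_0)$
divides $C$. We remedy this by a deformation.

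The polynomial $h(\mu_0x)=\kappa r\,h(x)$ has a simple zero at $\theta_k$, so
the vector $\mu_0x$ does not vanish there. We can therefore choose $y$ with
$$\la\mu_0x,y\rg(\theta_k)\neq0\qquad(k=1,2).$$
For $\epsilon$ in a Zariski neighborhood of $0$, there is a unique
$\mu_\epsilon=\xi_\epsilon p+\mu^\circ$, regular in $\epsilon$, such that
$(u,x,\mu_\epsilon,\epsilon y)\in W'$. Let $C_\epsilon$ be the corresponding
cubic. Taking resultants in degrees $(2,3)$, we deduce from \eqref{eq:C} that
$$\Res\bigl(N(\mu_\epsilon),C_\epsilon\bigr)=\epsilon^2\,
\Res\bigl(N(\mu_\epsilon),\ 2\la\mu_\epsilon x,y\rg+\epsilon g\,h(y)\bigr).$$
The last factor is nonzero at $\epsilon=0$. Hence
$(u,x,\mu_\epsilon,\epsilon y)$ lies in $W'\cap W''$ for general $\epsilon$.

\medskip
Thus $W'\cap W''$ is a nonempty open subset of each of the irreducible
varieties $Y\times\bA^{4m-2+\beta}$ and $Y^\phi\times M$.
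\end{proof}

\begin{rema}
The two roots of $g$, with the values of $x$ at these roots, identify $T$
birationally with the symmetric square of $Y$. The point over $t=u$ is the
`third point' of this pair. Step 2 is the projection of an intersection of two
quadrics from the line spanned by $p$ and $ip$, as in
\cite[Prop.~2.2]{CTSSD}.
\end{rema}

\begin{coro}
\label{coro:descent}
In either construction, suppose that $Q$ is the base change of an affine
quadric $Q'$ over $F(s)$, and let $Y'$ be the total space of $Q'$. Then
$$Y\times\bA^\nu\sim Y'\times\bA^\nu,\qquad \nu=4m-2+\max(\beta,2m-1).$$
\end{coro}
\begin{proof}
Let $Z$ be the Weil restriction of $Q$ to $F(s)$. A smooth quadric with a
rational point is rational. So $Q'$ becomes rational over its own function
field, and therefore so does $Z$. Conversely, $Q'$ has a point over a cubic
extension of the function field of $Z$. By Springer's theorem, $Q'$ becomes
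rational over that function field. Hence
$$Z\times\bA^{2m-1}\ \sim\ Z\times Q'\ \sim\ Q'\times\bA^{6m-3}$$
over $F(s)$. Pass to total spaces and apply Proposition~\ref{prop:link}.
\end{proof}

\section{Stable birational classification}
\label{sect:application}
In this section the ground field is $\bR$.

\subsection{Moving the singular fibers}
Let $\Gamma$ be the group of homeomorphisms of $\bR$ generated by the
translations and $t\mapsto t^3$. The following lemma is the only place where
we need $\bR$ rather than an arbitrary real closed field.

\begin{lemm}
\label{lemm:trans}
For each $k$, the group $\Gamma$ acts transitively on the set of real
$k$-tuples $w_1<\cdots<w_k$.
\end{lemm}
\begin{proof}
This set is connected, so it suffices to show that the orbits are open. The
maps
$$\gamma_{\alpha,\epsilon}(t)=\alpha+\bigl((t-\alpha)^3+\epsilon\bigr)^{1/3}$$
belong to $\Gamma$, and $\gamma_{\alpha,0}$ is the identity. Near $\epsilon=0$
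and away from $t=\alpha$ they are smooth in $(t,\epsilon)$. Their
$\epsilon$-derivative at $\epsilon=0$ is $\frac13(t-\alpha)^{-2}$.

The functions $\alpha\mapsto(w_l-\alpha)^{-2}$ are linearly independent. So
there are $\alpha_1,\ldots,\alpha_k$, different from the $w_l$, such that the
matrix $\bigl((w_l-\alpha_{l'})^{-2}\bigr)$ is invertible. Then
$$(\epsilon_1,\ldots,\epsilon_k)\longmapsto
\gamma_{\alpha_1,\epsilon_1}\circ\cdots\circ\gamma_{\alpha_k,\epsilon_k}(w)$$
is a local diffeomorphism at the origin.
\end{proof}

\begin{prop}
\label{prop:move}
Fix $n\ge1$ and $0\le e\le n$, and put $\nu=4n-2+\max(4,2n-1)$. The birational
class of $Y_{e,w}\times\bA^\nu$ does not depend on $w$.
\end{prop}
\begin{proof}
Translating $w$ does not change $Y_{e,w}$. By Lemma~\ref{lemm:trans}, it
remains to compare $w$ with $w^3=(w_1^3,\ldots,w_{n+3}^3)$. Write the equation
\eqref{eq:Yew} of $Y_{e,w^3}$ in the variable $s$, and substitute $s=t^3$.
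Since
$$t^3-w_l^3=(t-w_l)\,N(t-\omega w_l),$$
rescaling the variables $x_l$ by elements of $\bC(t)^*$ turns the result into
the equation of $Y_{e,w}$. Now apply Corollary~\ref{coro:descent} to
Construction I, with $F=\bR$ and $m=n$.
\end{proof}

\subsection{A special position}

\begin{prop}
\label{prop:special}
Let $1\le e\le n-1$, and suppose that
$$(w_e,w_{e+1},w_{e+2},w_{e+3},w_{e+4})=(-2,-\sqrt3,0,\sqrt3,2).$$
Then $Y_{e,w}\times\bA^{12}$ is rational.
\end{prop}
\begin{proof}
Let $\phi=t^3-3t$. This is the right-hand side of \eqref{eq:Yew}. Let $I$ be
the set of indices $l$ with $|w_l|>2$. For $l\in I$ we have
$$\phi(t)-\phi(w_l)=(t-w_l)(t^2+w_lt+w_l^2-3).$$
The second factor is positive, hence a norm from $\bC[t]$. After rescaling the
$x_l$ with $l\in I$, the equation of $Y_{e,w}$ becomes
$$(-2-t)N(x_e)+(2-t)N(x_{e+4})=A\phi(t)-B,$$
where
$$A=1+\sum_{l\in I}N(x_l),\qquad B=\sum_{l\in I}\phi(w_l)N(x_l).$$

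Let $F$ be the purely transcendental extension of $\bR$ generated by the real
coordinates of the $x_l$, $l\in I$. Over $F$ we are in the situation of
Construction II, with $c=A\phi-B$. The identities
$$-2-\phi=(-2-t)(t-1)^2,\qquad 2-\phi=(2-t)(t+1)^2$$
show that $Q$ is the base change of
$$Q':\qquad(-2-s)N(x_e)+(2-s)N(x_{e+4})=As-B.$$
This equation is linear in $s$, so the total space of $Q'$ is rational over
$F$. We conclude by Corollary~\ref{coro:descent}, with $m=2$ and $\beta=6$.
\end{proof}

\subsection{Varieties without real points}

\begin{prop}
\label{prop:empty}
Let $X,X'\subset\bP^{2n+2}$ be smooth complete intersections of two quadrics
with $X(\bR)=X'(\bR)=\emptyset$. Then
$X\times\bP^{2n}\sim X'\times\bP^{2n}$.
\end{prop}
\begin{proof}
Each pencil contains a definite form, so it can be diagonalized. Thus
$X=X_w$ and $X'=X_{w'}$, where $X_w$ is the base locus of
$$\cQ_w(t)=\la w_1-t,\ldots,w_{2n+3}-t\rg,\qquad w_1<\cdots<w_{2n+3}.$$
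Let $F\supset\bR$ be a field in which $-1$ is not a square.

First, the condition $X_w(F)\neq\emptyset$ does not depend on $w$. Indeed, the
forms $\cQ_w(t)$ and $\cQ_{w^3}(t^3)$ have the same index, so they are similar
by Lemma~\ref{lemm:forms}(2). By the theorems of Springer and Amer--Brumer,
$X_w$ has an $F$-point if and only if $X_{w^3}$ does. The same is clear for
translations, and Lemma~\ref{lemm:trans} applies.

Second, if $X_w(F)\neq\emptyset$ then $X_w$ is rational over $F$. By
Lemma~\ref{lemm:forms}(3), we have
$\cQ_w\simeq\sigma\perp\la\delta\rg$, where $\delta=\det\cQ_w$ and $\sigma$ is
the quadratic form underlying the Hermitian form
$$\sum_{l=1}^{n+1}(w_{2l}-t)N(z_l).$$
Over $F(t)$ we also have $\cQ_w\simeq q\perp\la\delta,-\delta\rg$, with $q$ as
in Section~\ref{subsect:pencils}. Witt cancellation gives
$q\perp\la-\delta\rg\simeq\sigma$. So the Hermitian form has an orthogonal
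basis, with coordinates $z'_l$, in which $q$ is the restriction of $\sigma$ to
the hyperplane $z'_{n+1}=\bar z'_{n+1}$.

Consider the hypersurface $\sigma=0$ in the Weil restriction of $\bP^n$ from
$F(i)(t)$ to $F(t)$. Its chart $z'_{n+1}=1$ is an affine chart of the quadric
$q=0$. Its chart $z_{n+1}=1$ has an equation linear in $t$. Hence the total
space of $q=0$ is rational over $F$.

Taking $F=\bR(X)$ and $F=\bR(X')$, we conclude that
$$X\times\bP^{2n}\sim X\times X'\sim X'\times\bP^{2n}. \qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Stably birational varieties have the same number of real components. For the
converse, we treat the three possible numbers in turn.

The case of empty real locus is Proposition~\ref{prop:empty}.

If $X(\bR)$ has two components then $X$ has type $(0,2n)$, up to reversing
the line. By Section~\ref{subsect:remaining}, $X$ is birational to some
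$Y_{0,w}$. These varieties are stably birational to each other by
Proposition~\ref{prop:move}.

Suppose that $X(\bR)$ is nonempty and connected. By Theorem~\ref{theo:rat}, we
may assume that $X$ has type $(a,b)$ with $a,b>0$ and $v_2(a)\neq v_2(b)$.
Since $a+b=2n$, both $a$ and $b$ are even, and $n\ge3$. So $X$ is birational
to $Y_{e,w}$, where $1\le e=a/2\le n-1$. Let $w'$ be as in
Proposition~\ref{prop:special}. Proposition~\ref{prop:move} gives
$$X\times\bA^{6n-3}\ \sim\ Y_{e,w'}\times\bA^{6n-3}.$$
The right-hand side is rational, because $6n-3\ge12$. \qed

\section{Other real closed fields}
\label{sect:extensions}

\subsection{Proof of Theorem~\ref{theo:nonarch}}
We combine the description of zero-cycles on quadric bundles due to
Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk} with a specialization. The
obstruction on the special fiber is of the kind used in \cite{CTP,CTPS}.

The convex hull of $\bZ$ in $R$ is a valuation ring, with real closed residue
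field $R_0$. Let $\epsilon>0$ be an element of its maximal ideal. Put
$$q'=\la\epsilon-t,\ldots,a\epsilon-t\rg\perp
\la3+\epsilon-t,\ldots,3+b\epsilon-t\rg,$$
and let $X$ be the base locus of the pencil
$$\cQ=\la-t,\ t-1,\ 2-t\rg\perp q'.$$
The $d+3$ singular members are distinct, so $X$ is smooth. By
Lemma~\ref{lemm:forms}(1),
$$\cQ\simeq\la1,-1\rg\perp q,\qquad q=\la-t(t-1)(t-2)\rg\perp q'.$$
Thus $X$ has type $(a,b)$, and $X(R)$ is nonempty and connected. The reduction
of $q$ is the nondegenerate form
$$q_0=\la-t(t-1)(t-2)\rg\perp a\la-t\rg\perp b\la3-t\rg$$
over $R_0(t)$. Suppose that $X$ is stably rational.

\medskip
\noindent
{\em Step 1: zero-cycles.} Let $\cY\ra\bP^1$ be the smooth projective quadric
bundle of Section~\ref{subsect:pencils}. Let $F=R(\cY)$, and write $u\in F$ for
the coordinate on the base. The generic point of $\cY$ is an $F$-point lying
over $t=u$. There is also an $R$-point over $t=5/2$, where $q$ is indefinite.
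Since $\cY$ is stably rational, these two points are rationally equivalent on
$\cY_F$.

Push this relation forward to $\bP^1_F$. Curves contained in fibers contribute
nothing. So $(t-u)/(t-5/2)$ is, up to a constant, a product of norms from the
function fields of horizontal curves. Over each of these fields $q$ is
isotropic, so every nonzero element is a product of two values of $q$. By
Knebusch's norm principle,
\begin{equation}
\label{eq:norms}
\frac{t-u}{t-5/2}=\lambda\prod_{l=1}^{2k}q(x_l),
\qquad\lambda\in F^*,\quad x_l\in F(t)^{d+1}.
\end{equation}

\medskip
\noindent
{\em Step 2: specialization.} Let $F_0$ be the function field over $R_0(u)$ of
the quadric $q_0(u)=0$, where $q_0(u)$ means $q_0$ with $t$ replaced by $u$.
As this quadric is the reduction of $q(u)=0$, the valuation of $R$ extends to
$F$ with residue field $F_0$. Its Gauss extension to $F(t)$ has the same value
group as $F$, and residue field $F_0(t)$.

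The field $F_0$ is formally real, because $q_0(u)$ is indefinite at some
ordering of $R_0(u)$. At an ordering of $F_0(t)$ with $t<0$, the form $q_0$ is
definite. So $q_0$ is anisotropic over $F_0(t)$.

Scale each $x_l$ by an element of $F^*$ so that it is integral with nonzero
reduction. Then the $q(x_l)$ are units, and hence so is $\lambda$. Reducing
\eqref{eq:norms}, we find $\lambda_0\in F_0^*$ such that
\begin{equation}
\label{eq:reduced}
\frac{t-u}{t-5/2}=\lambda_0\,G,
\end{equation}
where $G$ is a product of an even number of values of $q_0$ over $F_0(t)$.

\medskip
\noindent
{\em Step 3: evaluation.} Let $D\subset F_0^*$ be the set of nonzero sums of
$b$ squares. It is a group, since $b$ is a power of two. We have
\begin{align*}
q_0&\simeq b\la1\rg\perp(a+1)\la-t\rg &&\text{over }F_0((t)),\\
-q_0&\simeq(a+1)\la1\rg\perp b\la t-3\rg &&\text{over }F_0((t-3)).
\end{align*}
Recall that $a+1\le b$ and that $F_0$ is formally real. So a nonzero value of
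$q_0$ has leading coefficient in $D$ when expanded in powers of $-t$, and in
$-D$ when expanded in powers of $t-3$. Therefore $G(0)$ and $G(3)$ lie in $D$.
Now \eqref{eq:reduced} gives
$$u(3-u)\in D.$$

It follows that the Pfister form
$$\Pi=\la1,-u(3-u)\rg\otimes b\la1\rg$$
is hyperbolic over $F_0$. It is anisotropic over $R_0(u)$, being definite for
$u<0$. By the subform theorem, $\Pi$ contains a form similar to $q_0(u)$. But
for $1<u<2$ the signature of $\Pi$ is $(b,b)$, while that of $q_0(u)$ is
$(b+1,a)$. This is a contradiction. \qed

\subsection{Proof of Corollary~\ref{coro:fields}}
An archimedean real closed field $R$ embeds in $\bR$. By the Tarski--Seidenberg
principle, connectedness of the real locus passes from $R$ to $\bR$, and the
existence of a birational map of given degree passes from $\bR$ to $R$. So
Theorem~\ref{theo:main} gives the criterion over $R$.

If $d$ is a power of two and $d=a+b$ with $a,b>0$, then $v_2(a)=v_2(b)$, and
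Theorem~\ref{theo:rat} applies. In the remaining case, take for $b$ the
largest power of two below $d$ and apply Theorem~\ref{theo:nonarch}. \qed

\subsection{The class $(1,3,5)$}
The chain of base changes behind Theorem~\ref{theo:main} becomes arbitrarily
long as $X$ varies. This cannot be avoided.

\begin{coro}
\label{coro:unbounded}
Every real sixfold $X\subset\bP^8$ with Krasnov invariant $(1,3,5)$ is stably
rational. However, for each $k$ there is such an $X$ with the following
property: for no $l\le k$ is there a birational map
$X\times\bP^l\dashrightarrow\bP^{6+l}$ that is given, together with its
inverse, by polynomials of degree at most $k$.
\end{coro}
\begin{proof}
The first assertion is part of Theorem~\ref{theo:main}. For fixed $k$, the
negation of the second is a first-order statement. If it held over $\bR$, it
would hold over every real closed field. This contradicts
Theorem~\ref{theo:nonarch} with $(a,b)=(2,4)$.
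\end{proof}

In particular, rationality constructions that use subvarieties of bounded
degree, like the threefolds with one apparent double point proposed in
\cite[\S 7]{HKT}, cannot apply to all members of this class. They might still
apply to some.

\begin{ques}
Let $a,b>0$ be even, with $v_2(a)\neq v_2(b)$. Are the real intersections of
two quadrics with Krasnov invariant $(1,a+1,b+1)$ rational? Does this class
always contain a member that is not stably rational over a non-archimedean
real closed field?
\end{ques}

\end{document}
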